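\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmBF}{Theorem B for $F$}
\newtheorem*{thmBP}{Theorem B for $\Phi$}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\newcommand{\vm}{\mathsf m}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\Hom}{Hom}
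\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[aCM bundles of arbitrary rank]{aCM bundles of arbitrary rank\\ on $\bP^2\times\bP^2$ and on the flag threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the indecomposable aCM bundles of every rank on the Segre fourfold $\bP^2\times\bP^2\subseteq\bP^8$ and on its smooth hyperplane section, and we determine exactly which first Chern classes occur in each rank. On the threefold the answer is one quadratic inequality, with exceptions given by two Pell equations. On the fourfold it is a finite test in a root system of rank $6$. This extends to all ranks the list found by Casnati, Faenzi and Malaspina in rank $2$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$. Let $X$ be a smooth projective variety of dimension $n$ with hyperplane class $h$. A vector bundle $\cE$ on $X$ is \emph{arithmetically Cohen--Macaulay} (aCM) if
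$$
H^i\big(X,\cE(jh)\big)=0\qquad\text{for } 0<i<n,\ j\in\bZ .
$$
It is \emph{initialized} if $\cE$ has non-zero sections and $\cE(-h)$ has none. It is \emph{Ulrich} if $\cE(-jh)$ has no cohomology for $1\le j\le n$. By a \emph{twist} of $\cE$ we always mean some $\cE(jh)$.

Most varieties carry wild families of aCM bundles \cite{FP}, so explicit lists usually concern small ranks. For rank $2$ on del Pezzo threefolds see \cite{AC,CFM1,CFiM}. Our starting point is the paper \cite{CFM} of Casnati, Faenzi and Malaspina on $\Phi:=\bP^2\times\bP^2\subseteq\bP^8$ and its smooth hyperplane section $F$, the flag threefold. On either variety let $p_1,p_2$ be the projections to $\bP^2$ and $h_1,h_2$ the pull-backs of a line, so that $h=h_1+h_2$. By Theorems A and B of \cite{CFM}, an indecomposable initialized aCM bundle of rank $2$ with $c_1=\alpha_1h_1+\alpha_2h_2$ exists exactly when, up to order,
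\begin{equation}\label{ranktwo}
(\alpha_1,\alpha_2)\in\{(0,0),\ (0,1),\ (1,2),\ (2,2)\}.
\end{equation}

Two kinds of results are known in higher rank. The first concerns Ulrich bundles. Families and resolutions of these on $\Phi$ are given in \cite{CMP,Ma}, and stable ones with $c_1=rh$ exist on $F$ in each rank $r\ge2$ by \cite{CFK}. The second is categorical. G\'elinas \cite{Ge} showed that the graded singularity category of the cone over a smooth del Pezzo variety of degree at least $4$ has a hereditary heart. Hanihara \cite{Han} described the singularity category of the completed cone over $\Phi$ by means of the quiver $Q_\Phi$ below. These categories forget the summands $\cO_X(jh)$, so they do not tell which ranks and Chern classes occur together. We answer that question for the first Chern class.

Put $\cG_i:=p_i^*\Omega^1_{\bP^2}(1)$, $\cU_1:=\cO_X(h_1-h_2)$ and $\cU_2:=\cU_1^\vee$. We use two quivers, where $\Rrightarrow$ stands for three parallel arrows:
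\begin{align*}
Q_F:&\qquad \va_1\Rrightarrow\vb_1,\qquad \va_2\Rrightarrow\vb_2,\qquad \va_2\to\vb_1,\qquad \va_1\to\vb_2;\\
Q_\Phi:&\qquad \va_1\Rrightarrow\vb_1,\qquad \va_2\Rrightarrow\vb_2,\qquad \va_2\Rrightarrow\vm_1\Rrightarrow\vb_1,\qquad \va_1\Rrightarrow\vm_2\Rrightarrow\vb_2 .
\end{align*}
A dimension vector is written $d=\sum_i(a_i\va_i+b_i\vb_i+m_i\vm_i)$, with $m_i=0$ on $F$. We set $a:=a_1+a_2$, $b:=b_1+b_2$ and $m:=m_1+m_2$.

Our first statement, proved in Section \ref{sA}, is an explicit version for bundles of the categorical results above. It says that all aCM bundles are assembled from those of rank at most $2$.

\begin{thmA}
Let $X$ be $F$ or $\Phi$. To each isomorphism class $V$ of indecomposable representations of $Q_X$ one can attach an indecomposable aCM bundle $\cE_V$ so that the following hold.
\begin{enumerate}
\item Every indecomposable aCM bundle on $X$ is a twist of exactly one of the bundles $\cO_X$, $\cO_X(h_1)$, $\cO_X(h_2)$, $\cE_V$.
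\item If $\dim V=d$, there is an integer $0\le\rho\le3\min\{a,b\}$ such that $\cE_V\oplus\cO_X^{\rho}$ has a filtration with successive quotients
$$
\cG_1^{b_1}\oplus\cG_2^{b_2},\qquad \cU_1^{m_1}\oplus\cU_2^{m_2},\qquad (\cG_1^\vee)^{a_1}\oplus(\cG_2^\vee)^{a_2}.
$$
\end{enumerate}
\end{thmA}

Twisting and dualizing a bundle of rank $r$, we can bring its first Chern class $xh_1+yh_2$ into the range $0\le x+y\le r$. For $r\ge2$ and $(x,y)$ in this range, we say that $(r,x,y)$ \emph{occurs} on $X$ if some indecomposable aCM bundle has rank $r$ and $c_1=xh_1+yh_2$. The next two theorems are our main results (Sections \ref{sF} and \ref{sPhi}).

\begin{thmBF}
The triple $(r,x,y)$ occurs on $F$ if and only if
$$
r^2-3r(x+y)+x^2+4xy+y^2\ge-1
$$
and, in case $x+y=0$, also $r^2-2x^2\notin\{1,2\}$.
\end{thmBF}

The exceptions are $(r,|x|)=(2,1),(3,2),(10,7),(17,12),(58,41),\dots$. Theorem \ref{tF} also determines all the pairs $(c_1,c_2)$ on $F$ and the least rank for each of them.

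\begin{thmBP}
The triple $(r,x,y)$ occurs on $\Phi$ if and only if $(x,y)\ne\pm(r-1,1-r)$ and there is a positive root $d$ of $Q_\Phi$ with $a_1\ge b_1$, $a_2\ge b_2$ and
$$
r=2a-b+m,\qquad x=a_1-b_1+m_1-m_2,\qquad y=a_2-b_2-m_1+m_2 .
$$
For $x+y=0$ these conditions amount to $4|x|\le3r$ and $|x|\le r-2$.
\end{thmBP}

For given $r$ there are finitely many $d$ to examine, and each is tested by finitely many reflections. In contrast with rank $2$, the two varieties behave differently: $(6,3,-1)$ occurs on $\Phi$, by the root $3\va_1+\vb_1+\vm_1$, but not on $F$.

In Section \ref{sInit} we pass to the normalization used in \cite{CFM}.

\begin{thmC}
Let $r\ge2$ and $\alpha_1+\alpha_2\ge0$. There is an indecomposable initialized aCM bundle of rank $r$ on $X$ with $c_1=\alpha_1h_1+\alpha_2h_2$ exactly in the following cases:
\begin{enumerate}
\item $\alpha_1+\alpha_2=0$, and $2\alpha_1^2<(r-1)^2$ if $X=F$, or $4|\alpha_1|\le3(r-1)$ if $X=\Phi$;
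\item $0<\alpha_1+\alpha_2\le r$ and $(r,\alpha_1,\alpha_2)$ occurs on $X$;
\item $r<\alpha_1+\alpha_2\le2r$ and $(r,r-\alpha_1,r-\alpha_2)$ occurs on $X$.
\end{enumerate}
Such a bundle is Ulrich if and only if $\alpha_1+\alpha_2=2r$.
\end{thmC}

For $r=2$ this gives back \eqref{ranktwo}; the missing pair $(1,3)$ is the first Pell exception. For $r=3$ the list on both varieties is, up to order,
$$
(0,0),\quad(-1,1),\quad(0,1),\quad(2,3),\quad(2,4),\quad(3,3).
$$
The initialized twist of an indecomposable aCM bundle never has $\alpha_1+\alpha_2<0$ when $r\le3$, but it can in higher rank (Example \ref{eNeg}). Theorems A and B cover such bundles as well. We do not determine for which classes of negative degree they exist.

The main difficulty is that $\rho$, hence the rank of $\cE_V$, depends on $V$ and not only on $d$. It cannot simply be computed on a general representation, because for many roots a general representation is decomposable. We work instead with a general \emph{indecomposable} representation, which we control through Crawley-Boevey's results on the moment map \cite{CB}.

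\section{Some facts on roots and indecomposable representations}\label{sRoots}

In this section $Q$ is an acyclic orientation of the graph of $Q_F$ or $Q_\Phi$. Let $q$ be its Tits form and $(\ ,\ )$ the symmetric bilinear form with $(d,d)=2q(d)$. A vertex $\vv$ is identified with its simple root, $S_\vv$ is the simple representation at $\vv$, and $w_\vv(d):=d-(d,\vv)\vv$.

The \emph{fundamental set} consists of the non-zero $d\ge0$ with connected support and $(d,\vv)\le0$ for all $\vv$. Real roots are the Weyl translates of the vertices, and they have $q=1$. Positive imaginary roots are the translates of the fundamental set. Our graphs have no extended Dynkin full subgraph, so imaginary roots have $q<0$. Roots have connected support, and root strings are unbroken:
\begin{equation}\label{string}
\text{if $d\ne\vv$ is a positive root, so is $d-j\vv$ for each $j$ between $0$ and $(d,\vv)$.}
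\end{equation}

We use the following results of Kac \cite{Kac,KR}. Indecomposable representations of dimension $d$ exist if and only if $d$ is a positive root. They depend on $p(d):=1-q(d)$ parameters, and there is only one if $d$ is real. A \emph{brick} is a representation with only scalar endomorphisms, and $d$ is a \emph{Schur root} if a general point of $\Rep(Q,d)$ is a brick. Here every vector in the fundamental set is a Schur root, for every orientation. The reflection functor at a source or a sink $\vv$ matches the indecomposables other than $S_\vv$ for the two orientations, and it preserves bricks.

\begin{lemma}\label{lRoots}
Let $d$ be a positive root.
\begin{enumerate}
\item If $\gamma$ is in the fundamental set and $(d,\gamma)<0$, then $d+j\gamma$ is a root for all $j\ge0$.
\item Write $d=d'+d''$, where $d'$ is supported on a set of vertices $J$ and $d''\ne0$ is supported outside $J$. Let $\gamma\ge0$ be non-zero, with connected support contained in $J$. If $(\gamma,\vv)\le(d'',\vv)$ for all $\vv\in J$, then $d'+\gamma$ is a root.
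\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is well known. We may assume $j=1$. If $d$ is real, use the $d$-string through $\gamma$. If $d$ is imaginary, each Weyl translate of $d+\gamma$ is a sum of two positive roots with negative product, so it is positive with connected support. A translate of least height then lies in the fundamental set.

(2) We argue by induction on the height of $d'$. Suppose that $j:=(d'+\gamma,\vv)>0$ for some $\vv\in J$. Then $(d,\vv)\ge j$, so $d-j\vv$ is a positive root by \eqref{string}. By induction $d'-j\vv+\gamma=w_\vv(d'+\gamma)$ is a root.

If there is no such $\vv$, it suffices to see that $d'+\gamma$ has connected support. Each component of the support of $d'$ contains a vertex $\vv$ with $(d'',\vv)<0$. Then $(\gamma,\vv)<0$, so $\vv$ is adjacent to the support of $\gamma$.
\end{proof}

Let $I(d)\subseteq\Rep(Q,d)$ be the constructible set of indecomposable representations. The \emph{$\vv$-core} of a representation $V$ is obtained by replacing $V_\vv$ with the image of the composition
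$$
\bigoplus_{\mathsf u\to\vv}V_{\mathsf u}\longrightarrow V_\vv\longrightarrow\bigoplus_{\vv\to\mathsf u}V_{\mathsf u},
$$
where the sums run over arrows. It is a subquotient of $V$, and only copies of $S_\vv$ are removed.

The next proposition is deduced from \cite{CB,CBH}. Part (2) is due to Wiedemann \cite{Wi} for real roots; for single arrows compare \cite{CB2}. The end of its proof is the usual argument for Laffey's theorem on commutators of rank one \cite{La}.

\begin{proposition}\label{pGeneral}
Let $d$ be a positive root.
\begin{enumerate}
\item The set $I(d)$ is irreducible.
\item Fix some arrows $\vv\to\mathsf u_1,\dots,\vv\to\mathsf u_l$ with a common tail. For general $V\in I(d)$ the resulting map $\Psi\colon V_\vv\to\bigoplus_jV_{\mathsf u_j}$ has maximal rank.
\item Let $d\ne\vv$. Any two dense open subsets of $I(d)$ and $I(w_\vv d)$ contain representations with isomorphic $\vv$-cores. If $d$ is indivisible, every $V\in I(d)$ has the same $\vv$-core as some $V'\in I(w_\vv d)$.
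\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose an integral weight $\lambda$ with $\lambda\cdot d=0$ such that $\lambda\cdot e\ne0$ for all $0\le e\le d$ not proportional to $d$. Let $\overline Q$ be the double quiver and $Z\subseteq\Rep(\overline Q,d)$ the fibre over $\lambda$ of the moment map. We claim that
\begin{equation}\label{strict}
p(d)>p(d_1)+\dots+p(d_l)
\end{equation}
whenever $d$ is a sum of $l\ge2$ positive roots $d_j$ killed by $\lambda$. Indeed $d_j=c_je$ for an indivisible $e$, and $q(e)<0$ because $d$ is divisible. So \eqref{strict} follows from $(\sum c_j)^2-\sum c_j^2>l-1$.

By \cite[Theorem 1.2]{CB}, inequality \eqref{strict} implies that $Z$ is reduced and irreducible, and that its general point is a simple representation of $\overline Q$. By \cite[Theorem 3.3]{CB}, a representation of $Q$ lifts to $Z$ if and only if $\lambda$ kills the dimensions $d_j$ of its indecomposable summands. The points of $Z$ with given $d_j$ form a set of dimension $d\cdot d-q(d)+\sum p(d_j)$, see \cite[\S\S3--4]{CB}. By \eqref{strict} the preimage of $I(d)$ is dense in $Z$. It maps onto $I(d)$, which is therefore irreducible.

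(2) Let $z\in Z$ be general, and suppose that $\Psi$ is neither injective nor surjective at $z$. Take $0\ne v\in\ker\Psi$ and a linear form $\varphi=(\varphi_j)\ne0$ vanishing on $\im\Psi$. Near $z$ the variety $Z$ is smooth and $\Psi$ has constant rank. Hence the linear form $\dot z\mapsto\varphi(\dot\Psi v)$ vanishes on $T_zZ$.

Now $T_zZ$ is the symplectic orthogonal of the tangent space to the orbit of $z$. So there is $g\in\bigoplus_{\mathsf u}\operatorname{End}(V_{\mathsf u})$ such that $[g,z_\beta]=v\otimes\varphi_j$ when $\beta$ is the reverse of the $j$-th chosen arrow, and $[g,z_\beta]=0$ for all other arrows $\beta$ of $\overline Q$. Since $g$ is not a scalar, after subtracting an eigenvalue we may assume that it is neither zero nor invertible.

If $v\in\im g$, then $\im g$ is stable under all $z_\beta$. If $v\notin\im g$, then $gz_\beta(\ker g)\subseteq kv\cap\im g=0$, so $\ker g$ is stable. Both cases contradict the simplicity of $z$.

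(3) Take $\lambda$ such that $\lambda':=\lambda\circ w_\vv$ is also a valid choice for $w_\vv d$, and let $Z'$ be the corresponding fibre. Note that $\lambda_\vv\ne0$. We recall the reflection functor of \cite[Theorem 5.1]{CBH}. Let $W$ be the sum of the spaces $V_{\mathsf u}$ over all arrows $\mathsf u\to\vv$ of $\overline Q$. With suitable signs, $z\in Z$ gives maps $o\colon V_\vv\to W$ and $\iota\colon W\to V_\vv$ with $\iota o=\lambda_\vv$. One gets $z'\in Z'$ by replacing $V_\vv$ with $\ker\iota$, $o$ with the inclusion, and $\iota$ with $o\iota-\lambda_\vv$. Repeating the construction gives back $z$, up to isomorphism.

The off-diagonal blocks of $o\iota$ do not change. Hence the representations of $Q$ underlying $z$ and $z'$ have the same $\vv$-core. The pairs formed by $z$ and a basis of $\ker\iota$ make up an irreducible variety mapping onto both $Z$ and $Z'$, and this gives the first claim. If $d$ is indivisible, every point of $Z'$ lies over $I(w_\vv d)$, and this gives the second.
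\end{proof}

\section{Theorem A: from representations to bundles}\label{sA}

Let $X$ be $F$ or $\Phi$. Its homogeneous coordinate ring is Gorenstein, and $\omega_X\cong\cO_X((1-n)h)$. We follow the method applied to Veronese rings in \cite{KMV}.

Let $\cT$ be the category of aCM bundles modulo the maps which factor through sums of line bundles $\cO_X(jh)$. It is the stable category of graded maximal Cohen--Macaulay modules, and it is triangulated \cite{Bu}. Short exact sequences of aCM bundles give triangles. Its indecomposable objects are the indecomposable aCM bundles other than the $\cO_X(jh)$. By Auslander--Reiten duality its Serre functor is $\cE\mapsto\cE((1-n)h)[n]$, see \cite{IT}.

Orlov's theorem \cite[Theorem 2.5 and its proof, with $i=1$]{Or} gives an equivalence
$$
\cT\simeq\cA:=\{N\in D^b(X)\mid H^\bullet\big(X,N(-jh)\big)=0\text{ for }0\le j\le n-2\}.
$$
By construction it is the identity on the aCM bundles with $H^0(\cE)=H^0(\cE^\vee(-h))=0$, and on the maps between them.

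The bundles $\cG_i$, $\cU_i$ and $\cL_i:=\cO_X(-h_i)$ are of this kind. The Euler sequence
\begin{equation}\label{euler}
0\longrightarrow\cL_i\longrightarrow\cO_X^{3}\longrightarrow\cG_i^\vee\longrightarrow0
\end{equation}
shows that $\cG_i^\vee\in\cT$ corresponds to $\cL_i[1]\in\cA$. On $F$ we also have the tautological sequences
\begin{equation}\label{taut}
0\longrightarrow\cL_i\longrightarrow\cG_{3-i}\longrightarrow\cU_i\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lEquiv}
There is an equivalence $D^b(Q_X)\simeq\cA$, $V\mapsto N_V$, which sends $S_{\va_i}$ to $\cL_i[1]$, $S_{\vb_i}$ to $\cG_i$ and, on $\Phi$, $S_{\vm_i}$ to $\cU_i$.
\end{lemma}

\begin{proof}
On $\Phi$ the formulas of K\"unneth and Bott show that the six bundles $\cL_i,\cU_i,\cG_i$ are exceptional. They also show that the only non-zero $\Ext$ groups between different ones are
$$
\Hom(\cL_i,\cG_i),\qquad\Hom(\cL_{3-i},\cU_i),\qquad\Ext^1(\cU_i,\cG_i),
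$$
each of dimension $3$. By the restriction sequence, the four bundles $\cL_i,\cG_i$ are exceptional on $F$, and there the only non-zero groups between different ones are $\Hom(\cL_i,\cG_i)\cong k^3$ and $\Hom(\cL_i,\cG_{3-i})\cong k$.

Consider the triangulated subcategory generated by these bundles and by $\cO_X,\dots,\cO_X((n-2)h)$. It contains $p_i^*D^b(\bP^2)$ and the $\cU_i$; on $F$ use \eqref{taut}. It thus contains $\cO_X(jh_1+h_2)$ for $j=-1,0,1$, hence $p_1^*D^b(\bP^2)(h_2)$, and likewise $p_2^*D^b(\bP^2)(h_1)$. On $\Phi$ it then contains $\cO_\Phi(jh_1+2h_2)$ for $j=0,1,2$, hence $p_1^*D^b(\bP^2)(2h_2)$. By the projective bundle formula it is the whole of $D^b(X)$.

So the objects in the statement generate $\cA$. They are exceptional, and morphisms between different ones lie in degree $1$ and are counted by the arrows of $Q_X$. Their extension closure is therefore the heart of a bounded t-structure, with these objects as its simple objects. There are no morphisms of degree at least $2$ between objects of the heart. Hence the heart is hereditary, it is equivalent to the category of representations of the acyclic quiver $Q_X$, and $\cA$ is its derived category.
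\end{proof}

We identify $\cT$ with $D^b(Q_X)$.

\begin{lemma}\label{lTwist}
Every indecomposable object of $\cT$ is a twist of exactly one object among $\cL_1$, $\cL_2$ and the indecomposable representations of $Q_X$.
\end{lemma}

\begin{proof}
Let $\cP$, $\cR$, $\cI$ be the sets of preprojective, regular and preinjective indecomposable representations. By \cite{Hap}, the set $\cC:=\cP\sqcup\cI[-1]$ is a component of the Auslander--Reiten quiver of $\cT$. It consists of the pairwise distinct objects $\tau^jP$, where $\tau$ is the Auslander--Reiten translation, $j\in\bZ$ and $P$ is an indecomposable projective. Every indecomposable object has exactly one shift in $\cC\sqcup\cR$.

Put $\sigma\cE:=\cE(h)[-1]$, so that $\tau^{-1}=\sigma^{n-1}$. The dual of \eqref{euler} gives $\sigma\cL_i\cong\cG_{3-i}$. As $\cG_{3-i}$ is projective and $\cL_i[1]$ is injective, $\sigma$ preserves $\cC$. It also preserves $\cR$, because among the shifts of regular representations those in $\cR$ are the ones which receive a non-zero map from $\cC$. Twisting by $h$ is $\sigma[1]$. So every indecomposable object has exactly one twist in $\cC\sqcup\cR$.

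We claim that the indecomposable projectives are the $\sigma^j\cL_i$ with $1\le j\le n-1$. For $j=1$ we get the projectives at the sinks. For $j=n-1$ we get $\tau^{-1}(S_{\va_i}[-1])$, the projectives at the sources.

There remains $j=2$ on $\Phi$. Since $\Hom(\cL_{3-i},\sigma\cL_i)\ne0$, the object $\sigma^2\cL_i$ receives a non-zero map from a projective, and $\tau\sigma^2\cL_i[1]=\sigma^{-1}\cL_i[1]$ has a non-zero map to an injective. Both objects are therefore representations, which forces $\sigma^2\cL_i$ to be projective. These two projectives differ from each other and from the other four, because $\cL_1,\cL_2,\cG_1,\cG_2$ are distinct. The claim follows.

Thus $\cP=\{\sigma^j\cL_i\mid j\ge1\}$, and $\cI$ consists of the objects $\sigma^j\cL_i[1]=(\sigma^{j-1}\cL_i)(h)$ with $j\le0$. Up to twist, $\cP\sqcup\cI$ therefore accounts exactly once for each object of $\cC$ other than $\cL_1$ and $\cL_2$.
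\end{proof}

\begin{proof}[Proof of Theorem A]
Let $V$ be any representation of dimension $d$. Its subrepresentation supported away from the sources corresponds to a bundle $\cE'$ which is an extension of $\bigoplus\cU_i^{m_i}$ by $\bigoplus\cG_i^{b_i}$. The object $N_V$ is the cone of a map $\phi\colon\bigoplus\cL_i^{a_i}\to\cE'$. Pushing out the sequences \eqref{euler} along $\phi$ we get an aCM bundle $\widetilde\cE$ which represents $V$ in $\cT$, with exact sequences
\begin{gather}
0\longrightarrow\cE'\longrightarrow\widetilde\cE\longrightarrow\textstyle\bigoplus(\cG_i^\vee)^{a_i}\longrightarrow0,\label{filt}\\
0\longrightarrow\textstyle\bigoplus\cL_i^{a_i}\longrightarrow\cE'\oplus\cO_X^{3a}\longrightarrow\widetilde\cE\longrightarrow0.\label{push}
\end{gather}
By \eqref{filt} we have $h^0(\widetilde\cE)=3a$ and $h^0(\widetilde\cE^\vee)=3b$, while $\widetilde\cE(-h)$ and $\widetilde\cE^\vee(-h)$ have no sections. Hence $\widetilde\cE\cong\cE_V\oplus\cO_X^\rho$, where $\rho\le3\min\{a,b\}$ and $\cE_V$ has no summand $\cO_X(jh)$. This proves (2). Since $\cL_i(h)=\cO_X(h_{3-i})$, part (1) follows from Lemma \ref{lTwist}.
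\end{proof}

\section{The rank of the bundle attached to a representation}\label{sRank}

Put $\kappa(V):=h^0(\cE_V^\vee)=3b-\rho$. For a dimension vector $d$ set
$$
x:=a_1-b_1+m_1-m_2,\quad y:=a_2-b_2-m_1+m_2,\quad s:=x+y=a-b,\quad u:=a+b+2m .
$$
Then $c_1(\cE_V)=xh_1+yh_2$, and the rank $r$ of $\cE_V$ satisfies
\begin{equation}\label{rank}
r=2a-b+m+\kappa(V),\qquad 2r-3s=u+2\kappa(V),\qquad h^0(\cE_V)=\kappa(V)+3s .
\end{equation}
The bound on $\rho$ gives $2|s|\le r$, and twisting by $h$ changes $s$ by $2r$. So a triple $(r,x,y)$ occurs if and only if it comes from $\cE_V$ for an indecomposable $V$ with $a\ge b$.

The maps $\cE_V\to\cO_X$ are exactly the maps $\widetilde\cE\to\cO_X$ which kill all global sections. By \eqref{push} these are the maps $\cE'\to\cO_X$ which vanish on $\im\phi$. Hence
$$
\kappa(V)=\dim\Hom(N_V,\cO_X).
$$
We also write $\cU_i$ for the representation corresponding to this line bundle. On $\Phi$ it is $S_{\vm_i}$. On $F$, by \eqref{taut}, it is the indecomposable of dimension $\upsilon_i:=\va_i+\vb_{3-i}$.

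\begin{lemma}\label{lKappa}
The function $\kappa$ is upper semicontinuous on $\Rep(Q_X,d)$. For an exact sequence $0\to V'\to V\to V''\to0$ we have
$$
\kappa(V'')\le\kappa(V)\le\kappa(V')+\kappa(V'').
$$
If one of $V'$, $V''$ is a sum of copies of $\cU_1$ and $\cU_2$, then $\kappa$ vanishes on it, and takes the same value on the other one as on $V$.
\end{lemma}

\begin{proof}
As $\cA$ is admissible, $\Hom(-,\cO_X)$ is represented on $\cA$ by an object of $D^b(Q_X)$. This gives semicontinuity. The rest follows from the long exact sequence, because $\Hom(N_{V'}[1],\cO_X)=0$ and $\Ext^\bullet(\cU_i,\cO_X)=0$.
\end{proof}

For a positive root $d$ let $\kappa(d)$ be the least value of $\kappa$ on $I(d)$. It is attained on a dense open subset.

We now compute $\kappa$ by a matrix. Let $A_i,M_i,B_i$ be the spaces of $V$ at $\va_i,\vm_i,\vb_i$. Let $e_1,e_2,e_3$ be the standard basis of $k^3$ and $\times$ the vector product. To three maps $T_1,T_2,T_3\colon A\to B$ we attach Strassen's map \cite{St}
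$$
\theta\colon k^3\otimes A\longrightarrow k^3\otimes B,\qquad \xi\otimes v\longmapsto\sum_j(e_j\times\xi)\otimes T_jv .
$$
In coordinates, $\theta(v_1,v_2,v_3)=(T_2v_3-T_3v_2,\ T_3v_1-T_1v_3,\ T_1v_2-T_2v_1)$. Let $\theta_i$ be the map attached to the arrows $\va_i\Rrightarrow\vb_i$ of $V$. On $F$, let $\psi_i\colon A_i\to B_{3-i}$ be the two remaining arrows.

Choose coordinate vectors $z_1,z_2$ on the two planes so that $F$ has equation $z_1\cdot z_2=0$. Then $\cG_i\subseteq\cO_X^3$ is the orthogonal of $z_i$, and the three coordinate projections form a basis of $\Hom(\cG_i,\cO_X)$. We normalize Lemma \ref{lEquiv} so that the arrows correspond to the basis $(e_j\times z_i)_j$ of $\Hom(\cL_i,\cG_i)$ and, on $F$, to $z_i\in\Hom(\cL_i,\cG_{3-i})$. Apply $\Hom(-,\cO_X)$ to $\phi$ and transpose. On $F$ we obtain
\begin{equation}\label{Theta}
\kappa(V)=\dim\coker\Theta,\qquad
\Theta:=\begin{pmatrix}\theta_1&1\otimes\psi_2\\ 1\otimes\psi_1&\theta_2\end{pmatrix},
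\end{equation}
where $\Theta$ maps $k^3\otimes(A_1\oplus A_2)$ to $k^3\otimes(B_1\oplus B_2)$. On either variety, if $V$ is supported on $\{\va_i,\vb_i\}$, we obtain $\kappa(V)=\dim\coker\theta_i$.

Put $\gamma_i:=\va_i+\vb_i$. This vector lies in the fundamental set.

\begin{lemma}\label{lStrassen}
Consider representations $T_1,T_2,T_3\colon A\to B$ supported on $\{\va_i,\vb_i\}$.
\begin{enumerate}
\item If $(T_1,T_2)\colon A\to B^2$ is surjective, so is $\theta$.
\item In dimension $\gamma_i$ we have $\kappa\ge1$, with equality for indecomposables.
\item In dimension $l\gamma_i$, $l\ge2$, there are bricks with $\kappa=0$ and bricks with $\kappa=1$.
\item If $a_i\ge b_i$ and $(a_i,b_i)\ne(1,1)$, then $\theta$ is surjective for general $T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $v_2=0$, choose $v_1$ to obtain the third component, and then choose $v_3$ to obtain the first two. In (2) the map $\theta$ is a skew-symmetric $3\times3$ matrix.

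For (3) let $A=B$ and $T_3=1$, so that $\ker\theta\cong\ker[T_1,T_2]$. Take $T_1$ diagonal with distinct eigenvalues. Take for $T_2$ a cyclic permutation matrix to get $\kappa=0$, and a nilpotent Jordan block to get $\kappa=1$. Finally, (4) follows from (1) when $b_i\le1$ and from (3) when $b_i\ge2$.
\end{proof}

\section{Theorem B: the threefold}\label{sF}

In this section $X=F$. The map $d\mapsto(u,x,y)$ has image $\Lambda:=\{(u,x,y)\in\bZ^3\mid u\equiv x+y\bmod2\}$. Its kernel is spanned by $\gamma_1-\gamma_2$, which is orthogonal to every vector. So $q$ and the reflections descend to $\Lambda$. A direct computation gives
\begin{equation}\label{qF}
4q=5x^2+2xy+5y^2-u^2=3s^2+2(x-y)^2-u^2 .
\end{equation}
The products of $(u,x,y)$ with $\va_1,\vb_1$ are $(\pm(5x+y)-u)/2$, and those with $\va_2,\vb_2$ are $(\pm(x+5y)-u)/2$.

\begin{lemma}\label{lLift}
Every $(u,x,y)\in\Lambda$ with $u>0$ and $q\le1$ is the image of a positive root.
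\end{lemma}

\begin{proof}
We use induction on $u$. If the four products are $\le0$, then $|x|+|y|\le u/2$, so the vector has a lift $d\ge0$. A disconnected support would consist of two non-adjacent vertices, and these would have positive product with $d$. Hence $d$ lies in the fundamental set.

Otherwise, by the symmetries of the graph, we may assume $j:=(5x+y-u)/2>0$. The reflection $w_{\va_1}$ replaces $u$ with $u-j$, so we are done by induction if $u>j$. If $u\le j$, then $5x+y\ge3u$ and
$$
20\ge20q=(5x+y)^2+24y^2-5u^2\ge4u^2+24y^2 .
$$
Thus $y=0$ and $u\le2$. Then $0<5x^2\le8$, whence $x=u=1$. This is the image of $\va_1$.
\end{proof}

The reflection in the root $\upsilon_i$ is $w_{\upsilon_i}=w_{\va_i}w_{\vb_{3-i}}w_{\va_i}$. It preserves $s$ and $q$. The only positive roots which it makes negative are $\va_i$, $\vb_{3-i}$ and $\upsilon_i$.

\begin{lemma}\label{lInv}
If $d$ and $d':=w_{\upsilon_i}d$ are positive roots, then $\kappa(d)=\kappa(d')$. If they are indivisible, $\kappa$ takes the same set of values on $I(d)$ and on $I(d')$.
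\end{lemma}

\begin{proof}
The reflection functor at the source $\va_i$ is a derived equivalence with a quiver $Q'$. It sends $\cU_i$ to the simple representation at $\vv:=\vb_{3-i}$. It matches the indecomposables of dimensions $d$ and $d'$ with those of dimensions $w_{\va_i}d$ and $w_\vv w_{\va_i}d$. The functor $\Hom(-,\cO_F)$ vanishes on all shifts of $\cU_i$, so its value on a representation of $Q'$ depends only on the $\vv$-core. Now apply Proposition \ref{pGeneral}(3) and semicontinuity.
\end{proof}

We call $d$ \emph{reduced} if $(d,\upsilon_1)\le0$ and $(d,\upsilon_2)\le0$.

\begin{lemma}\label{lSchur}
A reduced positive root with $a\ge b$, $a_2<b_1$ and $a_1<2b_1+b_2$ is a Schur root.
\end{lemma}

\begin{proof}
It suffices to reach the fundamental set by reflections at sources or at sinks. Put
$$
\varepsilon_i:=(d,\va_i)=2a_i-3b_i-b_{3-i},\qquad \beta_i:=(d,\vb_i)=2b_i-3a_i-a_{3-i}.
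$$
Since $d$ is reduced, $\beta_i+\varepsilon_{3-i}\le0$.

Suppose that some $\varepsilon_i$ is positive, and reflect at all the sources $\va_i$ with $\varepsilon_i>0$. The new product with $\vb_i$ is either $\beta_i+\varepsilon_{3-i}$ or one of
$$
\beta_i+3\varepsilon_i=3a_i-a_{3-i}-7b_i-3b_{3-i},\qquad
\beta_i+3\varepsilon_i+\varepsilon_{3-i}=3a_i+a_{3-i}-8b_i-6b_{3-i}.
$$
For $i=1,2$ the last two numbers are negative, because $a_2<b_1$ and $a_1<2b_1+b_2$.

Suppose that $\varepsilon_1,\varepsilon_2\le0$. As $\beta_1+\beta_2=2b-4a<0$, at most one $\beta_i$ is positive. If there is one, reflect at $\vb_i$. The new products with the sources are $\varepsilon_{3-i}+\beta_i\le0$ and $\varepsilon_i+3\beta_i\le3b-3a\le0$.
\end{proof}

\begin{example}\label{eSmall}
There is a representation of dimension $\gamma_1+\upsilon_1+\upsilon_2$ with $\kappa=0$. Take $A_1=\langle v,v'\rangle$, $B_1=\langle f,f'\rangle$ and $A_2=B_2=k$. On $A_1$ put $T_3v=f$, $T_2v=f'$, $T_1v'=f$ and $\psi_1v'=1$. On $A_2$ put $T_3=1$ and $\psi_2(1)=f'$. Let all other values be zero. Then
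$$
\Theta(\xi,\xi',\xi'')=(e_3\times\xi+e_1\times\xi',\ \ e_2\times\xi+\xi'',\ \ \xi'+e_3\times\xi'').
$$
On the kernel the last two components give $\xi'=\xi_3e_2$. The first then reads $e_3\times\xi+\xi_3e_3=0$, so $\xi=0$. Thus $\Theta$ is bijective.
\end{example}

\begin{proposition}\label{pF}
Let $d$ be a positive root with $a\ge b$. If $a=b$ and $q(d)\in\{-1,-2\}$, then $\kappa(d)=1$. In all other cases $\kappa(d)=0$.
\end{proposition}

\begin{proof}
The statement is clear for $\va_i$ and $\upsilon_i$. By Lemma \ref{lInv} and induction on the height we may therefore assume that $d$ is reduced. When $a=b$ we have
\begin{equation}\label{degzero}
q(d)=2x^2-a^2,\qquad (d,\upsilon_1)=4x-2a,\qquad(d,\upsilon_2)=-4x-2a .
\end{equation}
So the reduced roots with $a=b$ and $q\in\{-1,-2\}$ have $(a,|x|)=(1,0)$ or $(2,1)$. They are the roots $\gamma_j$ and $\gamma_j+\upsilon_i$.

For these roots $\Theta$ is square, and every representation has a subrepresentation or a quotient of dimension $\gamma_j$. Hence $\Theta$ is singular. They lie in the fundamental set or satisfy Lemma \ref{lSchur}, up to exchanging the indices, so they are Schur roots. A direct sum of indecomposables of dimensions $\gamma_j$ and $\upsilon_i$ has $\kappa=1$. By semicontinuity, $\kappa(d)=1$.

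Now let $d$ be any other reduced root with $a\ge b$.

Assume first $a_1\ge b_2$ and $a_2\ge b_1$. By Proposition \ref{pGeneral}, both $\psi_i$ are surjective for general $V\in I(d)$. Multiply the other six arrows by a scalar $c$. For $c\ne0$ the representation stays indecomposable, and for $c=0$ the map $\Theta$ is surjective. So $\kappa(d)=0$.

By symmetry we may now assume $a_2<b_1$. If $a_1\ge2b_1+b_2$, then $(T_1,T_2,\psi_1)\colon A_1\to B_1^2\oplus B_2$ is surjective for general $V\in I(d)$, by Proposition \ref{pGeneral}. Lemma \ref{lStrassen}(1) shows that $\Theta$ maps $k^3\otimes\ker\psi_1$ onto $k^3\otimes B_1$. As $\psi_1$ is surjective, so is $\Theta$.

If $a_1<2b_1+b_2$, then $d$ is a Schur root by Lemma \ref{lSchur}. It is thus enough to find one representation with $\kappa=0$, possibly decomposable. Write
$$
d=b_2\upsilon_1+a_2\upsilon_2+a'\va_1+b'\vb_1,\qquad a':=a_1-b_2\ \ge\ b':=b_1-a_2\ \ge1 .
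$$
If $(a',b')\ne(1,1)$, add copies of $\cU_1$ and $\cU_2$ to the representation given by Lemma \ref{lStrassen}(4). If $(a',b')=(1,1)$ and $a_2b_2\ne0$, add them to Example \ref{eSmall}. Otherwise $d=\gamma_1+l\upsilon_i$, and $(d,\upsilon_i)=2l-2\le0$. This is one of the roots already treated.
\end{proof}

By Theorem A we have $2c_2(\cE_V)-c_1(\cE_V)^2=\sum(a_i+b_i)h_i^2$. Combining Proposition \ref{pF} with Kac's theorem, \eqref{rank} and Proposition \ref{pGeneral}(1), we obtain the following statement.

\begin{theorem}\label{tF}
Given classes $c_1,c_2$ on $F$, define $d$ by
$$
c_1=\sum(a_i-b_i)h_i,\qquad 2c_2-c_1^2=\sum(a_i+b_i)h_i^2 .
$$
They are the Chern classes of an indecomposable bundle $\cE_V$ if and only if $d$ is a positive root. If moreover $a\ge b$, the least rank of such a bundle is $2a-b+1$ when $a=b$ and $q(d)\in\{-1,-2\}$, and $2a-b$ otherwise. The bundles of least rank are parametrized by a dense open subset of the irreducible set $I(d)$.
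\end{theorem}

\begin{proof}[Proof of Theorem B for $F$]
Put $f:=r^2-3rs+x^2+4xy+y^2$. By \eqref{qF} we have $f=-q(2r-3s,x,y)$.

Suppose that $(r,x,y)$ comes from $V\in I(d)$. Then $2r-3s\ge u>0$ by \eqref{rank}, so $f\ge-q(d)\ge-1$. Assume also that $s=0$ and $f=r^2-2x^2\in\{1,2\}$. If $\kappa(V)=0$, then $q(d)=-f$, against Proposition \ref{pF}. If $\kappa(V)\ge1$, then
$$
-q(d)\le(r-1)^2-2x^2\le3-2r\le-1 .
$$
So $d$ is real and $V$ is its only indecomposable. Proposition \ref{pF} now gives $\kappa(V)=0$, a contradiction.

Conversely, let $(r,x,y)$ satisfy the conditions, and put $u:=2r-3s$. If $u\le0$, then $s\ge2$ and $|u|\le s$, so $4f\le-2s^2\le-8$, which is false. Hence $u>0$. By Lemma \ref{lLift}, $(u,x,y)$ is the image of a positive root $d$ with $q(d)=-f$. Proposition \ref{pF} gives $V\in I(d)$ with $\kappa(V)=0$, and $\cE_V$ has the required invariants.
\end{proof}

\section{Theorem B: the fourfold}\label{sPhi}

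In this section $X=\Phi$. The graph of $Q_\Phi$ is a hexagon, and we list the entries of $d$ in cyclic order as $(a_1,b_1,m_1,a_2,b_2,m_2)$.

Here $\kappa(d)$ can be large even if $a\ge b$. Indeed $B_1$, $M_1$ and the common kernel of the three maps $A_1\to M_2$ form a subrepresentation of $V$. The quotient $V''$ has $b''=b_2$ and $a''\le a_2+3m_2$. By \eqref{rank} we have $\kappa(V'')\ge3(b''-a'')$, so Lemma \ref{lKappa} gives
\begin{equation}\label{lower}
\kappa(V)\ge3(b_2-a_2-3m_2).
\end{equation}

Call a positive root \emph{good} if $b_i\le a_i$ for $i=1,2$. We shall prove that most good roots have $\kappa(d)=0$, and then that good roots account for all the triples which occur.

\begin{proposition}\label{pGood}
If $d$ is good and $(a_i,b_i)\ne(1,1)$ for $i=1,2$, then $\kappa(d)=0$.
\end{proposition}

\begin{proof}
We first show that $\theta_1$ is surjective for general $V\in I(d)$. If $a_1\ge2b_1$, this follows from Proposition \ref{pGeneral}(2) and Lemma \ref{lStrassen}(1).

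Let $b_1\le a_1<2b_1$. For $\vv\ne\va_1,\vb_1$ the map $\theta_1$ depends only on the $\vv$-core. By Proposition \ref{pGeneral}(3) we may thus assume $(d,\vv)\le0$ for these four vertices. We also have $(d,\vb_1)\le2b_1-3a_1<0$. If $(d,\va_1)\le0$, then $d$ is in the fundamental set.

Otherwise $3b_1+3m_2<2a_1<4b_1$, so $3m_2<b_1$. The reflection at the source $\va_1$ replaces $a_1$ with $3b_1+3m_2-a_1>b_1$. The products with $\vb_1$ and $\vm_2$ are then negative, so $w_{\va_1}d$ is in the fundamental set. In both cases $d$ is a Schur root, and Lemma \ref{lStrassen}(4) applies.

Return to the original $d$. By symmetry and the irreducibility of $I(d)$, some $V\in I(d)$ has both $\theta_1$ and $\theta_2$ surjective. Multiply the arrows adjacent to $\vm_1$ and $\vm_2$ by a scalar $c$. For $c\ne0$ the representation stays indecomposable. For $c=0$ it is a direct sum of representations with $\kappa=0$. Semicontinuity concludes the proof.
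\end{proof}

Put $t:=x-y$ and $\pi(d):=(u,s,t)$. We shall use the number $\nu:=(u-t)/2$, which satisfies
$$
\nu=b_1+a_2+2m_2,\qquad \nu+t=a_1+b_2+2m_1 .
$$
A positive root which is not simple has $\nu>0$, because $\va_1,\vm_1,\vb_2$ are pairwise non-adjacent. Let $\bar a:=3b_1+3m_2-a_1$ and $\bar m:=3b_1+3a_2-m_1$ be the new entries of $w_{\va_1}w_{\vm_1}d$. For a positive root, $\bar a\ge0$ unless $d=\va_1$, and $\bar m\ge0$ unless $d=\vm_1$. We have
\begin{equation}\label{deficit}
2\nu-s=\bar a+a_2+b_2+m_2,\qquad 3\nu+y=\bar m+7m_2+a_2-b_2 .
\end{equation}

Write $[l,c,l']:=l\va_1+c\vb_1+l'\vm_1$. The reflections at $\va_1$ and $\vm_1$ replace $l$ with $3c-l$ and $l'$ with $3c-l'$. They bring the following vectors into the fundamental set:
\begin{equation}\label{star}
\begin{gathered}
\text{$[l,c,l']$ is a root if $c>0$, $0\le l,l'\le3c$ and}\\
\min\{l,3c-l\}+\min\{l',3c-l'\}\ge c .
\end{gathered}
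\end{equation}
Note that $\pi[\nu+s,\nu,-y]=(u,s,t)$, where $-y=(t-s)/2$.

We use three symmetries of the root system. Exchanging the indices $1$ and $2$ changes the sign of $t$. The \emph{flip} $\va_1\leftrightarrow\vb_2$, $\vb_1\leftrightarrow\va_2$ changes the sign of $s$. Finally, $w_{\vb_1}w_{\vb_2}$ followed by a rotation of the hexagon is the map
$$
\Sigma d:=(3a_1+3m_1-b_1,\ m_1,\ a_2,\ 3a_2+3m_2-b_2,\ m_2,\ a_1),
$$
and $\pi(\Sigma d)=(2u+3s,\ u+2s,\ t)$. The only positive roots which $\Sigma^{-1}$ makes negative are $\va_1$ and $\va_2$.

Call a positive root \emph{almost good} if $b_i\le3a_i+2m_i$ for $i=1,2$. Good roots are almost good, and $\Sigma$ takes almost good roots to good roots.

\begin{lemma}\label{lCentral}
Let $d$ be a positive root with $0\le3s\le u$ and $0\le t\le5\nu$. Then $\pi(d)=\pi(d^*)$ for a good root $d^*$ whose flip is almost good.
\end{lemma}

\begin{proof}
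We have $\nu>0$, because $u=2\nu+t\le7\nu$. Since $d\ne\va_1$, \eqref{deficit} gives $s\le2\nu$.

If $t\ge s$, take $d^*:=[\nu+s,\nu,-y]$, where $0\le-y\le5\nu/2$. When $s\le\nu$, this is a root by \eqref{star}. When $s>\nu$, the inequalities $3s\le2\nu+t$ and $t\le5\nu$ give $s-\nu\le-y\le2\nu$. The two minima in \eqref{star} are then at least $2\nu-s$ and $s-\nu$, so $d^*$ is again a root. Its flip is almost good because $\nu+s\le3\nu$.

If $t<s$, then $x<s\le2x$, and $c:=\nu-s>0$ because $2\nu=u-t>2s$. Take $d^*:=(c,c,x,s,0,0)$. A reflection at $\va_2$, if needed, replaces $s$ with $\min\{s,3x-s\}$, which lies between $x$ and $3x/2$. The result is in the fundamental set, so $d^*$ is a root. Its flip $(0,s,x,c,c,0)$ is almost good because $s\le2x$.
\end{proof}

\begin{lemma}\label{lFar}
Let $d$ be a positive root.
\begin{enumerate}
\item If $3|s|\le u$, then $\pi(d)$ is the image of an almost good root.
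\item If $3s>u$, then $\pi(d)$ is the image of a good root.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $t\ge0$. If $t\le5\nu$, apply Lemma \ref{lCentral} to $d$ or to its flip.

Let $t>5\nu$. As $d\ne\va_1,\vb_2$, we have $a_1\le3(b_1+m_2)$ and $b_2\le3(a_2+m_2)$. Hence $a_1+b_2\le3\nu$ and $2m_1=\nu+t-a_1-b_2>3\nu$. Put
$$
d^*:=(a_1,\ b_1+m_2,\ m_1,\ a_2+m_2,\ b_2,\ 0).
$$
Then $\pi(d^*)=\pi(d)$, and $d^*$ satisfies the inequalities defining almost good roots. It remains to see that $d^*$ is a root when $m_2>0$.

Apply Lemma \ref{lRoots}(2) with $J$ the complement of $\vm_2$ and $\gamma=m_2(\vb_1+\vm_1+\va_2)$. It shows that $d^*+m_2\vm_1$ is a root. The product of this root with $\vm_1$ is $2m_1+2m_2-3\nu>m_2$. So $d^*$ is a root by \eqref{string}.

(2) We use induction on $u$. The roots $\va_i$ are good. Otherwise $\Sigma^{-1}d$ is a positive root with image $(u_0,s_0,t)=(2u-3s,\ 2s-u,\ t)$. Here $u_0<u$ and $u_0+3s_0=3s-u>0$. By (1) or by induction, $(u_0,s_0,t)$ is the image of an almost good root. Apply $\Sigma$ to that root.
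\end{proof}

\begin{proposition}\label{pReplace}
Let $V\in I(d)$ with $s\ge0$, and put $\kappa:=\kappa(V)$. Then $(u+2\kappa,s,t)$ is the image of a good root.
\end{proposition}

\begin{proof}
If $d$ is simple, then it is good and $\kappa=0$. So assume that $d$ is not simple, and that $t\ge0$. As $(d,\gamma_1+\gamma_2)=-a-b-6m<0$, Lemma \ref{lRoots}(1) shows that $d+\kappa\gamma_i$ is a root for some $i$. Its image is $(u+2\kappa,s,t)$, and its value of $\nu$ is $c:=\nu+\kappa>0$. By Lemmas \ref{lCentral} and \ref{lFar}(2), only the case $t>5c$ remains.

We show that in this case $[l,c,l']$ is a root, where $l:=c+s$ and $l':=-y$. It is then good and has the required image. Put
$$
l_0:=\bar a+a_2+m_2+\kappa,\qquad l_0':=\bar m+m_2 .
$$
By \eqref{deficit} and \eqref{lower} we have
\begin{equation}\label{compare}
3c-l=2c-s\ge l_0\ge0,\qquad 3c-l'=\bar m+7m_2+a_2-b_2+3\kappa\ge l_0'\ge0 .
\end{equation}
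In particular $s\le2c$, so $l'=(t-s)/2>3c/2$. If $s\le c$, we conclude by \eqref{star}.

Let $s>c$. We claim that $[l_0,c,l_0']$ is a root. Consider the positive root $w_{\va_1}w_{\vm_1}d=(\bar a,b_1,\bar m,a_2,b_2,m_2)$. If $a_2=m_2=0$, then $b_2=0$ by connectedness, and the claim follows by adding $\kappa\gamma_1$. Otherwise it follows from Lemma \ref{lRoots}(2) with
$$
J=\{\va_1,\vb_1,\vm_1\},\qquad\gamma=(a_2+m_2+\kappa)(\va_1+\vb_1)+m_2(\vb_1+\vm_1).
$$
Indeed the products of $\gamma$ with $\va_1,\vb_1,\vm_1$ are at most $-3m_2$, $0$, $-3a_2$ respectively.

By \eqref{string}, an outer entry of a root $[\,\cdot\,,c,\,\cdot\,]$ can be increased by one whenever it is smaller than $3c/2$. Both $3c-l$ and $3c-l'$ are smaller than $3c/2$. So \eqref{compare} shows that $[3c-l,c,3c-l']$ is a root, and hence so is $[l,c,l']$.
\end{proof}

\begin{proof}[Proof of Theorem B for $\Phi$]
The three equations in the statement say that $\pi(d)=(2r-3s,s,t)$.

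Suppose that $(r,x,y)$ comes from an indecomposable $V$. By \eqref{rank} and Proposition \ref{pReplace}, the required good root exists. We must exclude $(x,y)=(r-1,1-r)$; the opposite sign is symmetric. In that case $\nu+\kappa(V)=r-x=1$, and $\dim V$ is not simple since $r\ge2$ and $s=0$. So $\nu=1$ and $\kappa(V)=0$. Connectedness of the support and $s=0$ force $\dim V=\gamma_i+x\vm_1$. Then $V$ is an extension, in one order or the other, of $\cU_1^x$ and a representation of dimension $\gamma_i$. Lemmas \ref{lKappa} and \ref{lStrassen}(2) give $\kappa(V)\ge1$, a contradiction.

Conversely, let $d$ be as in the statement. By Proposition \ref{pGood} and \eqref{rank}, it suffices to find a good root with the same image and with no pair $(a_i,b_i)$ equal to $(1,1)$. Suppose, say, that $(a_2,b_2)=(1,1)$.

If $(a_1,b_1)\ne(0,0)$, take $d-\gamma_2+\gamma_1$. It is a root by Lemma \ref{lRoots}(2), with $J$ the complement of $\{\va_2,\vb_2\}$ and $\gamma=\gamma_1$. If $(a_1,b_1)=(0,0)$, then $s=0$, $m_1,m_2\le3$, $r=1+m$ and $x=m_1-m_2$. By hypothesis $c:=r-|x|\ge2$. Take $[c,c,|x|]$, which is a root by \eqref{star}, and exchange the indices if $x<0$.

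Finally let $s=0$ and $x\ge0$. A good root with $r\ge2$ has $a_i=b_i$ and $\nu=r-x$, so \eqref{deficit} gives $3r-4x=\bar m+7m_2\ge0$. Conversely, if $4x\le3r$, then $[r-x,r-x,x]$ is a good root by \eqref{star}. This proves the last assertion.
\end{proof}

\section{Theorem C: the initialized twist}\label{sInit}

In both proofs of Theorem B, each triple which occurs was realized with $\kappa(V)=0$. For Theorem C we also need to know when $\kappa(V)>0$ is possible in degree zero.

\begin{lemma}\label{lZero}
Let $r\ge2$. There is an indecomposable $\cE_V$ of rank $r$ with $c_1=x(h_1-h_2)$ and $\kappa(V)\ge1$ if and only if $2x^2<(r-1)^2$ for $X=F$, or $4|x|\le3(r-1)$ for $X=\Phi$.
\end{lemma}

\begin{proof}
We may assume $x\ge0$.

Let $X=\Phi$. Given $V$, we have $\nu+\kappa(V)=r-x$. So \eqref{deficit} and \eqref{lower} give $3r-4x\ge3\kappa(V)-\kappa(V)/3>2$, which is the required bound. Conversely put $c:=r-1-x$, so that $c\ge1$ and $x\le3c$. By Lemma \ref{lStrassen} there is a brick of dimension $c\gamma_1$ with $\kappa=1$. Adjoin a space $M_1$ of dimension $x$ with an injection $M_1\to B_1^3$. The result is a brick with $\kappa=1$, and its bundle has rank $r$.

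Let $X=F$. Given $V$, its dimension is not a real root, by Proposition \ref{pF}. So \eqref{degzero} gives $2x^2<a^2\le(r-1)^2$.

Conversely, for each pair $(a,x)$ with $a>0$ and $2x^2<a^2$ we must find an indecomposable $V$ with these invariants, $b=a$ and $\kappa(V)=1$. By \eqref{degzero} the reflections $w_{\upsilon_i}$ act on such pairs and bring each of them into the range $2|x|\le a$. By Lemma \ref{lInv} and symmetry it suffices to treat $0\le2x\le a$, provided that $\dim V$ is indivisible. Put $l:=a-x-1\ge0$, so that $x\le l+1$. If $l=0$, apply Proposition \ref{pF} to $\gamma_1+x\upsilon_1$.

Let $l\ge1$. Join bricks of dimensions $\gamma_1$ and $l\gamma_2$ by $\psi_1\ne0$ and $\psi_2=0$. This gives a brick $W$, and we can arrange $\kappa(W)=1$. For $l\ge2$ choose the second brick with $\kappa=0$ and use Lemma \ref{lKappa}. For $l=1$ take $\Theta(\xi,\xi')=(e_3\times\xi,\ \xi+e_3\times\xi')$.

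We have $\Hom(\cU_1,W)=0$, and the Euler form gives $\dim\Ext^1(W,\cU_1)\ge2l\ge x$. Choose $x$ independent classes, and let $0\to\cU_1^x\to V\to W\to0$ be the resulting extension. Every endomorphism of $V$ preserves $\cU_1^x$. If $V$ were decomposable, one summand would therefore lie in $\cU_1^x$, against the independence of the classes. So $V$ is indecomposable, with $\kappa(V)=1$. Its dimension is indivisible because $b_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We always have $H^0(\cE_V(-h))=0$. So $\cE_V$ is initialized if $h^0(\cE_V)\ne0$. By \eqref{rank} this holds whenever $s>0$, and for $s=0$ it means $\kappa(V)\ge1$. With Lemma \ref{lZero} this gives cases (1) and (2).

If $h^0(\cE_V)=0$, then $s\le0$, and \eqref{push} shows that $\cE_V$ is a quotient of $\cE'$. As $\cE'(h)$ is globally generated, $\cE_V(h)$ is initialized. These bundles $\cE_V$ are the duals of those with $s\ge0$ and $\kappa=0$, which realize every triple that occurs. This gives case (3).

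By Serre duality, $\cE_V(h)$ is Ulrich if and only if $h^0(\cE_V)=h^0(\cE_V^\vee)=0$. When it is initialized, this means $s=0$, that is $\alpha_1+\alpha_2=2r$. All Ulrich bundles on $X$ have the same slope, so there are no others.
\end{proof}

If $\cE_V$ is initialized and $s<0$, then $a\ge1$ and $r=a+2|s|+m+h^0(\cE_V)\ge4$. So Theorem C gives the complete lists in ranks $2$ and $3$. In higher rank the degree can be negative.

\begin{example}\label{eNeg}
Let $V'$ have dimension $2\va_1+\vb_1$, with $(T_1,T_2)$ bijective and $T_3=0$. Let $V''$ be a subrepresentation of dimension $\gamma_1$. Both are bricks, and $\Hom(V',V'')=0$. The Euler form $\chi(V'',V')$ vanishes while $\Hom(V'',V')\ne0$. So there is a non-split extension $0\to V'\to V\to V''\to0$, and it is indecomposable. By Lemmas \ref{lKappa} and \ref{lStrassen}, $\kappa(V)=1$. Thus, on both $F$ and $\Phi$, the bundle $\cE_V^\vee$ is indecomposable, initialized and aCM of rank $5$, with $c_1=-h_1$.
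\end{example}

\begin{thebibliography}{99}

\bibitem{AC} E. Arrondo, L. Costa, \emph{Vector bundles on Fano $3$-folds without intermediate cohomology}, Comm. Algebra 28 (2000).

\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, AMS, 2021.

\bibitem{CFM1} G. Casnati, D. Faenzi, F. Malaspina, \emph{Rank two aCM bundles on the del Pezzo threefold with Picard number $3$}, J. Algebra 429 (2015).

\bibitem{CFM} G. Casnati, D. Faenzi, F. Malaspina, \emph{Rank two aCM bundles on the del Pezzo fourfold of degree $6$ and its general hyperplane section}, J. Pure Appl. Algebra 222 (2018); arXiv:1503.02796.

\bibitem{CFiM} G. Casnati, M. Filip, F. Malaspina, \emph{Rank two aCM bundles on the del Pezzo threefold of degree $7$}, Rev. Mat. Complut. 30 (2017).

\bibitem{CFK} C. Ciliberto, F. Flamini, A. L. Knutsen, \emph{Ulrich bundles on Del Pezzo threefolds}, arXiv:2205.13193.

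\bibitem{CMP} L. Costa, R. M. Mir\'o-Roig, J. Pons-Llopis, \emph{The representation type of Segre varieties}, Adv. Math. 230 (2012).

\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

\bibitem{CB2} W. Crawley-Boevey, \emph{Kac's Theorem for equipped graphs and for maximal rank representations}, arXiv:1107.5726.

\bibitem{CBH} W. Crawley-Boevey, M. P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem{FP} D. Faenzi, J. Pons-Llopis, \emph{The Cohen--Macaulay representation type of projective arithmetically Cohen--Macaulay varieties}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem{Ge} V. G\'elinas, \emph{Contributions to the stable derived categories of Gorenstein rings}, PhD thesis, 2018; arXiv:2610.32074.

\bibitem{Han} N. Hanihara, \emph{Non-commutative resolutions for Segre products and Cohen--Macaulay rings of hereditary representation type}, arXiv:2303.14625.

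\bibitem{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, LMS Lecture Note Ser. 119, 1988.

\bibitem{IT} O. Iyama, R. Takahashi, \emph{Tilting and cluster tilting for quotient singularities}, Math. Ann. 356 (2013).

\bibitem{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, I, Invent. Math. 56 (1980); II, J. Algebra 78 (1982).

\bibitem{KMV} B. Keller, D. Murfet, M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).

\bibitem{KR} H. Kraft, Ch. Riedtmann, \emph{Geometry of representations of quivers}, in: Representations of algebras, LMS Lecture Note Ser. 116, 1986.

\bibitem{La} T. J. Laffey, \emph{Simultaneous triangularization of matrices---low rank cases and the nonderogatory case}, Linear Multilinear Algebra 6 (1978).

\bibitem{Ma} F. Malaspina, \emph{Ulrich bundles on the degree six Segre fourfold}, arXiv:1903.01439.

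\bibitem{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry II, Progr. Math. 270, 2009; numbering as in arXiv:math/0503632.

\bibitem{St} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983).

\bibitem{Wi} M. Wiedemann, \emph{Quiver representations of maximal rank type and an application to representations of a quiver with three vertices}, Bull. London Math. Soc. 40 (2008), 479--492.

\end{thebibliography}

\end{document}
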